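\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\SM}{\mathcal{SM}}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\age}{age}

\begin{document}
\title{Calabi--Yau models of modular varieties of orthogonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct modular varieties of orthogonal type of dimension $4$, $5$, $6$ and $7$ which are birational to smooth projective Calabi--Yau varieties, and a modular fourfold which is birational to a hyperk\"ahler manifold. In the opposite direction, we prove that Gritsenko's sevenfold of Kodaira dimension $0$ has no Calabi--Yau model, even if quotient singularities are allowed. This disproves his conjecture on Calabi--Yau models. We also disprove his conjecture that a strongly reflective modular form with the simplest divisor is an additive lifting.
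\end{abstract}

\section{Introduction}

Modular varieties of orthogonal type tend to be of general type when the dimension or the discriminant is large (see \cite{M3}), and the smallest ones are often rational. Calabi--Yau varieties lie on the border between these cases. In dimension three there are Siegel modular varieties with smooth Calabi--Yau models (see \cite{GH}, \cite{FS}, \cite{CFS}). One of the aims of Gritsenko's paper \cite{G} was to find such varieties in higher dimension. Using strongly reflective cusp forms he produced three candidates, of dimension $4$, $6$ and $7$, and conjectured that all of them have Calabi--Yau models like those of the threefolds. To our knowledge, no smooth example of dimension greater than three has been found since. (In this paper a modular variety is always an arithmetic quotient. The word does not refer to its $L$-function.)

We construct such examples and we show that the conjecture itself is false. The two theorems are stated in \S 2. In \S 3 we attach Calabi--Yau manifolds to four regular graphs, following the double cover method of Cynk and Hulek \cite{CH}. In \S 4 we use periods of K3 surfaces to obtain from them modular varieties of every dimension from $4$ to $7$. The same argument gives a modular fourfold birational to the Hilbert square of a K3 surface. No modular variety of orthogonal type of larger dimension has a hyperk\"ahler model.

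In \S 5 and \S 6 we treat the sevenfold of \cite{G}. It is not enough to study resolutions of one compactification, since flops can remove singularities. We show instead that Batyrev's stringy $E$-function has a pole. This kind of obstruction was used for moduli of sheaves in \cite{CK}. Here the pole comes from the zero-dimensional cusp, where the Weyl chamber is the nef cone of a cubic surface. The main point is that all contributions to the residue have the same sign.

In \S 7 we give a counterexample to the second conjecture of \cite{G}, which concerns additive liftings.

\section{Modular varieties and their Calabi--Yau models}

We keep the notation of \cite{G}. For a positive definite lattice $S$ we put $L(S)=2U\oplus S(-1)$. The type IV domain of a lattice $L$ is $\cD(L)$, and $\cD_v$ is the divisor orthogonal to $v$. A tilde over an orthogonal group denotes the kernel of its action on $L^\vee/L$. A \emph{Calabi--Yau manifold} is a smooth projective variety $Y$ with trivial canonical bundle and $h^{i,0}(Y)=0$ for $0<i<\dim Y$. Note that $D_2=2A_1$.

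\begin{theorem}\label{thm-yes}
For $n=4,5,6,7$ there is a subgroup $\Gamma<\Orth^+(L(D_{n-2}))$ of finite index such that $\Gamma\backslash\cD(L(D_{n-2}))$ is birational to a Calabi--Yau manifold of dimension $n$.

For $n=4$ there are also subgroups of finite index whose modular varieties are birational to $Z\times Z$ and to $\mathrm{Hilb}^2(Z)$, where $Z$ is a K3 surface.
\end{theorem}

\noindent{\bf Remark.} {\it Hyperk\"ahler models.} A modular variety of orthogonal type of dimension $n\ge3$ has no holomorphic $p$-forms for $0<p<n/2$ (see \cite[Chapter 9]{M2}). Hence $n=4$ is the only dimension $n\ge 3$ in which a hyperk\"ahler model occurs.
\smallskip

The seven-dimensional variety in Gritsenko's conjecture \cite[\S 2, Remark 1]{G} is
$$
\SM(D_5)=\widetilde{\mathrm{SO}}^+(L(D_5))\backslash\cD(L(D_5)).
$$

\begin{theorem}\label{thm-no}
The variety $\SM(D_5)$ is not birational to a projective variety with at most quotient singularities and numerically trivial canonical class. In particular it is not birational to a Calabi--Yau manifold.
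\end{theorem}

Thus the conjecture fails for this group, but its conclusion holds for a commensurable group.

We shall use the following results of \cite[\S\S 2--3]{G}. For $k=5$ and $k=8$ the Jacobi lifting
\begin{equation}\label{eq-lift}
\Delta_{12-k,D_k}=\Lift\bigl(\eta(\tau)^{24-3k}\vartheta(\tau,z_1)\cdots\vartheta(\tau,z_k)\bigr)
\end{equation}
is a modular form of weight $12-k$ with trivial character for $\widetilde{\Orth}^+(L(D_k))$. Its divisor is the reduced sum of the $\cD_v$ with $v^2=-4$ and $\Div(v)=2$. For $k=5$ it is a cusp form, and its divisor is the ramification divisor of $\cD(L(D_5))\to\SM(D_5)$.

\section{Calabi--Yau manifolds attached to graphs}

Let $M_{0,m}$ be the moduli space of $m$ distinct ordered points of $\PP^1$. We represent the points by vectors and write $[ij]$ for the determinant of two of them. For a $4$-regular graph $\cG$ on $\{1,\dots,m\}$ with a Hamiltonian cycle $\mathcal C$ we put
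$$
f_\cG=\prod_{ij\in\cG}[ij]\Big/\prod_{ij\in\mathcal C}[ij]^2\ \in\ \CC(M_{0,m}).
$$
Up to squares this function does not depend on $\mathcal C$. We need four graphs:
$$
K_5,\qquad K_{2,2,2},\qquad K_{4,4},\qquad K_{5,5}^-,
$$
where $K_{5,5}^-$ is $K_{5,5}$ with a perfect matching removed.

\begin{proposition}\label{prop-graph}
For each of these graphs, $\CC(M_{0,m})(\sqrt{f_\cG})$ is the function field of a Calabi--Yau manifold $Z(\cG)$ of dimension $m-3$. It is a double cover of a smooth projective model of $M_{0,m}$ with smooth branch divisor.
\end{proposition}

\begin{proof}
Let $B$ be the GIT quotient of $(\PP^1)^m$ by $\mathrm{PGL}_2$ for a generic linearisation close to the symmetric one. Every semistable configuration is stable. It has at least three distinct points, and at most $m/2$ of its points coincide at any one place. So the action on the stable locus is free, and $B$ is smooth and projective. The anticanonical bundle of $B$ pulls back to $\mathcal O(2,\dots,2)$. Hence $\prod_{ij\in\cG}[ij]$ defines a reduced divisor $R\in|-2K_B|$.

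Near any point of $B$ the divisor $R$ is a hyperplane arrangement. It is the product of the graphic arrangements of the subgraphs induced on the sets of coinciding points. Its irreducible strata of codimension at least two correspond to $2$-connected induced subgraphs with at most $m/2$ vertices. There are none for $K_5$. For $K_{2,2,2}$ they are triangles, and for the two bipartite graphs they are $4$-cycles or copies of $K_{2,3}$. The codimension $c$ of such a stratum and the multiplicity $\mu$ of $R$ along it are, respectively,
$$
(c,\mu)=(2,3),\quad(3,4),\quad(4,6).
$$
We blow up these strata in order of increasing dimension. The centres are smooth, and at the end the total transform of $R$ has simple normal crossings \cite{DP}. In every case $\mu-2(c-1)$ is $0$ or $1$. So at each blow-up $\pi$, with exceptional divisor $E$, we may replace $R$ by $\pi^*R-2(c-1)E$, which is again a reduced member of $|-2K|$.

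Next we blow up the intersections of pairs of components of $R$, one pair at a time. Here $(c,\mu)=(2,2)$. We obtain a smooth rational variety $B'$ and a smooth divisor $R'\in|-2K_{B'}|$. The double cover branched along $R'$ is smooth with trivial canonical bundle. The direct image of its structure sheaf is $\mathcal O_{B'}\oplus K_{B'}$, which has no intermediate cohomology.
\end{proof}

The first three manifolds are known up to birational equivalence. They are Vinberg's K3 surface of discriminant $4$ \cite{V2}, a double octic, and Ahlgren's fivefold, which was resolved in \cite{CH}. The Hilbert square of the first one is studied in \cite{DvG}.

Let $Z=Z(\cG)$, with covering involution $\iota$ and canonical form $\omega$. We blow up $Z^\iota\times Z^\iota$ in $Z\times Z$ and divide by $(\iota,\iota)$. The result $Z*Z$ is a Calabi--Yau manifold (the Borcea--Voisin construction, see \cite{CH}). Indeed, $\omega_1\wedge\omega_2$ spans the invariant holomorphic forms of positive degree, and its divisor on the blow-up is the ramification divisor.

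\section{Sextics composed of lines and conics}

Fix $4\le n\le7$. Let $\cU$ be the moduli space of nodal plane sextics composed of $n-4$ smooth conics and $14-2n$ lines, with ordered components. It has dimension $n$. Let $\widetilde\cU$ be an irreducible component of the cover on which the $19-n$ nodes are labelled.

The minimal resolution of the double plane branched along such a sextic is a K3 surface with an involution. Let $H$ be the pull-back of a line and let $\varepsilon_j$ be the exceptional curves. The invariant lattice $\Lambda$ is the primitive hull of these classes, and $T=\Lambda^\perp$ has signature $(2,n)$. All fixed curves are rational. By Nikulin's classification \cite{N} this gives $T\cong I_{2,n}(2)$, where $I_{2,n}$ is the odd unimodular lattice. The even sublattice of $I_{2,n}$ is $L(D_{n-2})$. So $\Orth^+(T)$ has finite index in $\Orth^+(L(D_{n-2}))$.

The labels give a marking of $\Lambda$, and the period map
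\begin{equation}\label{eq-period}
\widetilde\cU\dashrightarrow\widetilde{\Orth}^+(T)\backslash\cD(T)
\end{equation}
is birational (compare \cite[\S 4]{M1}). Indeed, an equality of periods gives a Hodge isometry preserving $H$ and the $\varepsilon_j$, and hence an ample class. By the Torelli theorem it comes from a projective equivalence of the labelled sextics. Both sides of \eqref{eq-period} have dimension $n$.

We call a field of meromorphic functions on $\cD(T)$ \emph{modular} if it is the function field of $\Gamma\backslash\cD(T)$ for some $\Gamma<\Orth^+(T)$ of finite index. Relabelling of the nodes acts on \eqref{eq-period} by monodromy, that is, through $\Orth^+(T)$. So both $\CC(\cU)$ and $\CC(\widetilde\cU)$ are modular. We use two rules.

\begin{enumerate}
\item[(a)] A field lying between two modular fields is modular, by Galois theory.
\item[(b)] If $f$ lies in a modular field and its divisor on $\cD(T)$ is even, then adjoining $\sqrt f$ gives a modular field. Indeed, $\sqrt f$ is meromorphic on the simply connected domain, and the group acts on it by signs.
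\end{enumerate}

The next lemma allows us to check the parity of a divisor.

\begin{lemma}\label{lem-limit}
Let $p\in\cD(T)$ be orthogonal to no $(-2)$-vector of $T$. Take a small disc with centre $p$ whose other points lie over the locus where \eqref{eq-period} is an isomorphism. Then the corresponding family of sextics can be extended over $p$ so that the components remain smooth and distinct and no three of them have a common point.
\end{lemma}

\begin{proof}
Put $\kappa=H-\sum c_j\varepsilon_j$ with generic small $c_j>0$. This is a K\"ahler class on the double planes above. A $(-2)$-class orthogonal to $\kappa$ lies in $T$, so it is not algebraic at $p$. By the surjectivity of the period map and the Torelli theorem, the family extends to a smooth marked family of K3 surfaces with $\kappa$ K\"ahler on the central fibre. Since the $c_j$ are small, $H$ is nef there.

Suppose that the central fibre has an algebraic class $E$ with $E^2=0$ and $(E,H)=1$. Then $\delta=H-2E$ is a $(-2)$-class orthogonal to $H$, and all $(\delta,\varepsilon_j)$ are even. By the Hodge index theorem, either $\delta\in T$ or $\delta=\pm\varepsilon_j$ for some $j$. The first case is excluded by hypothesis. In the second case $E\in\Lambda$, which is impossible because $|H|$ is free on the other fibres. Thus there is no such $E$. It follows that $|H|$ presents the central fibre as a double plane branched along a reduced sextic with simple singularities.

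The involution acting as $1$ on $\Lambda$ and $-1$ on $T$ preserves $\kappa$. So it acts on the whole family, and by continuity it is the covering involution on the central fibre too. Its fixed locus is a smooth family of disjoint rational curves of $H$-degree $1$ or $2$. They map birationally onto the components of the limit sextic. These components are therefore distinct lines and irreducible conics. A triple point of the sextic would give a fixed curve of $H$-degree $0$, so there is none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-yes}]
A function in $\CC(\widetilde\cU)$ is invariant under the reflections in $(-2)$-vectors, so it has even order along their mirrors. Its order along any other prime divisor of $\cD(T)$ can be computed on a transversal disc as in Lemma \ref{lem-limit}. On this disc we identify each conic with $\PP^1$ and represent marked points by nowhere vanishing vectors. Then the order of $f_\cG$ is congruent modulo $2$ to the sum of the orders of the brackets $[ij]$, $ij\in\cG$. By the lemma, a bracket is a unit if its two points are cut out on the conic by different components.

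\smallskip
1) Let $n=5$. The four lines cut out eight points on the conic, and $\widetilde\cU$ is birational to $M_{0,8}$. Join the four points on the first two lines to the four points on the last two. All brackets of this graph $K_{4,4}$ are units. By (b), the function field of $Z(K_{4,4})$ is modular.

\smallskip
2) Let $n=6$, with conics $C_1,C_2$ and lines $L_1,L_2$. On $C_i$ we mark the points $x_1,\dots,x_4$ of $C_1\cap C_2$ and the two points of $C_i\cap L_i$. Any two six-pointed rational curves arise in this way: embed them as conics so that the first four points form the standard frame of $\PP^2$. Thus $\CC(M_{0,6}^2)$ lies between $\CC(\cU)$ and $\CC(\widetilde\cU)$.

On $C_i$ take the graph $K_{2,2,2}$ with parts $\{x_1,x_3\}$, $\{x_2,x_4\}$ and $C_i\cap L_i$, and let $f_i$ be its function. Only the brackets $[x_jx_k]$ can vanish in the limit. Each of them has the same order on $C_1$ and on $C_2$, namely the order of the distance from $x_j$ to $x_k$ in the plane. So $f_1f_2$ has even divisor, and the function field of $Z(K_{2,2,2})*Z(K_{2,2,2})$ is modular.

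\smallskip
3) Let $n=7$, with conics $C_1,C_2,C_3$. Write $C_1\cap C_2=\{x_1,\dots,x_4\}$ and $C_1\cap C_3=\{y_1,\dots,y_4\}$. Let $x_0$ be the second point in which the tangent to $C_2$ at $x_1$ meets $C_1$. Define $y_0$ in the same way from $C_3$ and $y_1$. A conic through four given points is determined by its tangent at one of them. So the ten points on $C_1$ place $\CC(M_{0,10})$ between $\CC(\cU)$ and $\CC(\widetilde\cU)$. The edges
$$
x_0x_i,\qquad y_0y_i,\qquad x_iy_j\qquad(1\le i,j\le4,\ i\ne j)
$$
form the graph $K_{5,5}^-$. The brackets $[x_iy_j]$ are units.

We claim that $\prod_{i=1}^4[x_0x_i]$ has even order. Parametrise $C_1$ by $(X:Y:Z)=(1:x:x^2)$ so that $x_1=0$ and $x_2,x_3,x_4$ remain finite. Let $s_1,s_2,s_3$ be the elementary symmetric functions of $x_2,x_3,x_4$. The equation of $C_2$ is
$$
Q=Z^2-s_1YZ+s_2Y^2-s_3XY+\lambda(XZ-Y^2),
$$
and $\lambda$ is holomorphic because the limit of $C_2$ is not $C_1$. We find $x_0=s_3/\lambda$. Up to sign and a fourth power the product of the brackets is
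$$
s_3\prod_{i=2}^4(\lambda x_i-s_3)=s_3^2\prod_{2\le i<j\le4}(\lambda-x_ix_j)=4s_3^2\det Q.
$$
Since $C_2$ remains smooth, $\det Q$ is a unit, and the claim follows. The same applies to $\prod[y_0y_i]$. So the function field of $Z(K_{5,5}^-)$ is modular.

\smallskip
4) Let $n=4$. We regard the six lines as points $p_1,\dots,p_6$ of the dual plane. Let $\varphi_1\in M_{0,5}$ be the projection of $p_1,\dots,p_5$ from $p_6$. Let $\varphi_2\in M_{0,5}$ be the configuration of these five points on the conic through them. The map
$$
(\varphi_1,\varphi_2)\colon\cU\to M_{0,5}^2
$$
is birational, because there is exactly one map $\PP^1\to\PP^1$ of degree two with five prescribed general values.

In the limit no three of the $p_i$ are collinear, so both $f_{K_5}\circ\varphi_i$ are units. Hence the function field of $Z\times Z$ is modular, where $Z=Z(K_5)$. By (a), so is that of $Z*Z$.

Finally, the association involution of $\cU$ exchanges complementary $3\times3$ minors of $(p_1,\dots,p_6)$, and so it exchanges $\varphi_1$ and $\varphi_2$. By \cite{MSY}, the period map identifies the quotient of $\cU$ by association birationally with the quotient of $\cD(T)$ by the congruence subgroup of level $2$. The function field of $\mathrm{Hilb}^2(Z)$ lies between this modular field and $\CC(Z\times Z)$. So it is modular too.
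\end{proof}

\section{Stringy $E$-functions of toric quotients}

Let $V$ be a normal variety or algebraic space, and let $\omega\ne0$ be a canonical form which is regular on a resolution of $V$. Choose a resolution $\pi$ such that $\Div\pi^*\omega=\sum(a_j-1)D_j$ has simple normal crossings. We denote its open strata by $D_J^\circ$, the Hodge--Deligne polynomial by $E(\,\cdot\,;x,y)$, and we put $\LL=xy$. For a constructible subset $W\subset V$ define
$$
E_W(V,\omega)=\sum_JE(D_J^\circ\cap\pi^{-1}W)\prod_{j\in J}\frac{\LL-1}{\LL^{a_j}-1}.
$$
This does not depend on $\pi$ (see \cite{Ba}, \cite{Y}). For proper $V$ the function $E_V(V,\omega)$ is therefore a birational invariant of the pair.

We need the McKay correspondence, proved in \cite{Ba} for global quotients and in \cite[Theorem 1.3 and \S 4]{Y} in general. Suppose that $V$ is the coarse space of a smooth orbifold on which $\Div\omega=\sum(a_j-1)D_j$, with smooth components meeting transversally. Then
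\begin{equation}\label{eq-mckay}
E_W(V,\omega)=\sum_{\cS,J}E(\cS_{J,W})\,\LL^{\age(\cS)+\sum_{j\in J}(a_j-1)\theta_j}\prod_{j\in J}\frac{\LL-1}{\LL^{a_j}-1}.
\end{equation}
Here $\cS$ runs over the components of the inertia stack, and $\cS_{J,W}$ is the coarse space of the part of $\cS$ over $D_J^\circ$ and $W$. The automorphism defining $\cS$ acts on the normal line of $D_j$ by $e^{2\pi i\theta_j}$, $0\le\theta_j<1$. The exponents of $\LL$ are integers because $\omega$ is invariant.

We apply this to the following data, which we call a \emph{star}:
\begin{itemize}
\item a lattice $N$ of rank $7$ and a finite group $G<\mathrm{SL}(N)$;
\item an invariant linear form $A\colon N\to\ZZ$ and an invariant primitive vector $v$ with $A(v)=3$;
\item a $G$-stable simplicial fan $\Psi$ whose maximal cones contain $v$ and project to a complete fan in $N/\ZZ v$, such that $A$ equals $1$ or $2$ on the primitive generator of every other ray.
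\end{itemize}
Let $\Psi^\circ$ be the union of the relative interiors of the cones containing $v$. On the toric variety $T_\Psi$ we take the invariant volume form of the torus multiplied by the character $A$. It descends to a form $\omega_A$ on $T_\Psi/G$. Let $D\subset T_\Psi/G$ be the image of the divisor of $v$.

For $g\in G$ put $N_g=N/(1-g)N$ and $c(g)=7-\rank N^g$. The number $c(g)$ is even. Averaging over $g$ gives a map $N_g\to N^g\otimes\RR$, $\mu\mapsto\bar\mu$. For commuting $g,h\in G$ we put
$$
Z_{g,h}(t)=\sum_{\mu\in(N_g)^h,\ \bar\mu\in\Psi^\circ}t^{A(\mu)},\qquad
S_{g,h}(t)=t^{c(g)/2}\det(1-th\,|\,N^g)\,Z_{g,h}(t).
$$
For $g=1$ these are series of the kind studied in Stapledon's equivariant Ehrhart theory \cite{S}.

\begin{lemma}\label{lem-formula}
With $t=\LL^{-1}$ we have
$$
E_D(T_\Psi/G,\omega_A)=\frac{\LL^7}{|G|}\sum_{gh=hg}S_{g,h}(t).
$$
\end{lemma}

\begin{proof}
Take a smooth $G$-stable subdivision of $\Psi$ and then its barycentric subdivision. No two rays of a cone of the new fan are $G$-equivalent. So we can apply \eqref{eq-mckay} to the quotient orbifold and its toric boundary. The divisor with primitive generator $v_j$ has $a_j=A(v_j)$.

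The fixed points of $g$ lie in the orbits $O_\tau$ of the cones $\tau=\langle v_1,\dots,v_s\rangle$ contained in $N^g\otimes\RR$. For $z\in N\otimes\CC$, the image of $\exp(2\pi iz)$ in $O_\tau$ is fixed if and only if
$$
(g-1)z=\sum\theta_jv_j-\mu,\qquad\mu\in N,\quad0\le\theta_j<1.
$$
Thus the components of $O_\tau^g$ correspond to the classes $\mu\in N_g$ with $\bar\mu=\sum\theta_jv_j$, $0\le\theta_j<1$. The $\theta_j$ are the rotation numbers of $g$ on the normal lines. The action along $O_\tau$ is defined over $\RR$, so it contributes $c(g)/2$ to the age. The exponent of $\LL$ in \eqref{eq-mckay} is therefore $c(g)/2+A(\mu)$.

We compute the $E$-polynomial of the quotient by the centraliser of $g$ by averaging the traces of its elements $h$. Only components preserved by $h$ contribute. For these, $h$ fixes $\tau$ pointwise and fixes $\mu$. The component is a translate of a torus, and the trace is $\det(\LL-h\,|\,N^g)/(\LL-1)^s$. The resulting term is
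$$
\LL^{c(g)/2}\det(\LL-h\,|\,N^g)\,\frac{\LL^{A(\mu)}}{\prod_j(\LL^{a_j}-1)}.
$$
The last fraction is the sum of $t^{A(\nu)}$ over $\nu=\sum k_jv_j-\mu$ with all $k_j\ge1$. As $\mu$ varies, $\nu$ runs once through the elements of $(N_g)^h$ with $\bar\nu$ in the relative interior of $\tau$. Summing over the cones whose relative interiors lie in $\Psi^\circ$ gives the formula.
\end{proof}

Put $\zeta=e^{2\pi i/3}$ and $r=\rank N^{\langle g,h\rangle}$. We call a commuting pair $(g,h)$ \emph{resonant} if $A((N_g)^h)\subset3\ZZ$ and $\zeta$ has multiplicity exactly $r-1$ as an eigenvalue of $h$ on $N^g$. In this case
\begin{equation}\label{eq-P}
\det(1-th\,|\,N^g)=(1-t)(1-t^3)^{r-1}P_{g,h}(t),\qquad P_{g,h}(\zeta)\ne0.
\end{equation}

\begin{lemma}\label{lem-pole}
If $(g,h)$ is not resonant then $S_{g,h}$ is regular at $\zeta$. If it is resonant then
$$
\lim_{t\to\zeta}(1+t+t^2)S_{g,h}(t)=C\,\zeta^{c(g)/2}P_{g,h}(\zeta)
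$$
for a real number $C>0$.
\end{lemma}

\begin{proof}
Take $\mu_0\in(N_g)^h$ such that the ray of $\bar\mu_0$ is sufficiently close to the ray of $v$. Then $\Psi^\circ$ is the disjoint union of the cones $\tau^\circ+\RR_{>0}\bar\mu_0$, where $\tau$ runs over the cones of $\Psi$ not containing $v$. Only cones $\tau$ stable under $\langle g,h\rangle$ contribute to $Z_{g,h}$.

Let $o$ be an orbit of $\langle g,h\rangle$ on the generators of such a cone. Suppose that it consists of $d_o$ orbits of $g$, and let $a_o\in\{1,2\}$ be the value of $A$ on it. The sum of representatives of these $d_o$ orbits is an element $w_o\in(N_g)^h$ with $A(w_o)=a_od_o$. The $\bar w_o$ generate the fixed part of $\tau$. So the contribution of $\tau$ is a polynomial divided by
$$
(1-t^{A(\mu_0)})\prod_o(1-t^{a_od_o}).
$$
The product $\prod_o(1-t^{d_o})$ is the determinant of $1-th$ on the $g$-fixed part of the span of $\tau$, so it divides $\det(1-th\,|\,N^g)$. Also $1+\zeta^d\ne0$ for every $d$. Hence $(1-t^{A(\mu_0)})S_{g,h}(t)$ is regular at $\zeta$.

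Taking $\mu_0=v$ we see that the pole is at most simple. If some element of $(N_g)^h$ has $A$ prime to $3$, we add to it a large multiple of $v$ and use the result as $\mu_0$. Then there is no pole.

In the remaining case $Z_{g,h}$ is a rational function of $t^3$. It counts lattice points in a cone of dimension $r$, so $Z_{g,h}(t)\sim C(1-t^3)^{-r}$ as $t^3\to1$, with $C>0$. Since the pole of $S_{g,h}$ is at most simple, the multiplicity of $\zeta$ is at least $r-1$. There is a pole exactly when equality holds, and \eqref{eq-P} gives the limit.
\end{proof}

\section{The cusp of $\SM(D_5)$ and the cubic surface}

Put $L=L(D_5)$, $X=\SM(D_5)$, $\Delta=\Delta_{7,D_5}$ and $\omega=\Delta\,dZ$. Since $\Div\Delta$ is the ramification divisor, $\omega$ has no zeros on the smooth locus of $X$. Since $\Delta$ is a cusp form, $\omega$ is regular on every smooth compact model by Freitag's criterion.

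The discriminant group $L^\vee/L\cong\ZZ/4$ has no non-zero isotropic element. By the Eichler criterion $X$ has a single zero-dimensional cusp. Its lattice $M=U\oplus D_5(-1)$ is the even sublattice of $I=U\oplus\ZZ^5(-1)\cong I_{1,6}$. We identify $I$ with the Picard lattice of a smooth cubic surface with canonical class $K$. It contains $27$ classes $e$ of lines, $27$ classes $f=-K-e$ of conics, and $72$ classes $b$ defining blow-downs to $\PP^2$. For each $b$ there are six lines $e_i$ orthogonal to it, and $-K=3b-\sum e_i$.

By \cite{V1},
$$
\Orth^+(M)=\Orth^+(I)=W_1\rtimes W(E_6),
$$
where $W_1$ is generated by the reflections in $(-1)$-vectors and has the nef cone as a fundamental chamber. An element of this group is induced by $\widetilde{\mathrm{SO}}^+(L)$ if and only if its determinant equals the sign by which it acts on $\ZZ/4$. So the stabiliser of the cusp acts on the tube domain as $M\rtimes\Gamma_M$, where
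$$
\Gamma_M=W_1\rtimes W^+(E_6)
$$
and $W^+(E_6)$ is the subgroup of determinant one.

\smallskip
\noindent{\bf The fan.} Let $\sigma$ be the cone spanned by the conic classes. It is the cone over the polytope $2_{21}$ (see \cite{Co}). The facets of this polytope are $27$ cross-polytopes in the hyperplanes $e^\perp$, with centres on the rays of $e-K$, and $72$ simplices in the hyperplanes $(2b+K)^\perp$.

A nef class $x=x_0b-\sum x_ie_i$ with $(x,2b+K)<0$ has $x_i\ge0$ and $x_0>\sum x_i$. So it lies in the cone
$$
\delta_b=\langle2b,\ b-e_1,\dots,b-e_6\rangle,
$$
whose generators form a basis of $M$. Moreover $(\,\cdot\,,2b'+K)\ge0$ on $\delta_b$ for $b'\ne b$. Thus $\sigma$ and the $72$ cones $\delta_b$ subdivide the nef cone. We take the star subdivision of $\sigma$ at $-2K$ and then at all the vectors $e-K$. Translating by $W_1$ we obtain a simplicial $\Gamma_M$-admissible fan $\Sigma$. The corresponding toroidal compactification $\overline X$ (see \cite{AMRT}) has quotient singularities.

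\begin{lemma}\label{lem-orders}
Along the boundary divisors with primitive generators $f$, $e-K$, $2b$ and $-2K$ the form $\omega$ has order $a-1$, where $a=1$, $2$, $3$ and $3$ respectively.
\end{lemma}

\begin{proof}
By the Fourier expansion of the lifting \eqref{eq-lift}, every Fourier index of $\Delta$ is a positive integral multiple of $\xi/2$, where $\xi$ is a characteristic vector of $I$ in the positive cone. If $\xi^2=3$ then the coefficient at $\xi/2$ is $\pm1$. On the toric chart the order of $\omega$ along the divisor of $w$ is therefore $\min_\xi(\xi,w)/2-1$. The vector $\xi=-K$ gives the stated values, and we check that they are minimal.

We have $\xi^2\equiv3\bmod8$, so $\xi^2\ge3$. Also $(\xi,w)$ is positive and even for the vectors $w$ in question. This settles $w=f$. The inequality $(\xi,w)^2\ge\xi^2w^2$ gives $(\xi,e-K)\ge4$ and $(\xi,-2K)\ge6$. All coordinates of $\xi$ in the basis $b,e_i$ are odd, so $(\xi,2b)\ge6$.

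It remains to see that the chart is unramified along these divisors. If $w^2>0$, an isometry which fixes $w$ and is trivial on $M/\ZZ w$ is the identity. If $w=f$, ramification would force a zero of the pull-back of the regular form $\omega$, and there is none.
\end{proof}

Let $D'$ and $D''$ be the divisors of $\overline X$ given by $-2K$ and by the vectors $2b$. They lie over the zero-dimensional cusp. A cone of $\Sigma$ has at most one ray with $a=3$ and at most one ray with $a=2$. In particular $D'$ and $D''$ are disjoint. Each of them has a neighbourhood described by a star.

\smallskip
\noindent{\bf The first star.} Take $N=M$, $G=W^+(E_6)$, $v=-2K$ and $A=(-K,\,\cdot\,)/2$, and let $\Psi$ be the subdivision of $\sigma$. A neighbourhood of $D'$ in $\overline X$ is analytically isomorphic to a neighbourhood of $D$ in $T_\Psi/G$. By Lemma \ref{lem-orders} the divisors of $\omega$ and $\omega_A$ correspond.

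\smallskip
\noindent{\bf The second star.} The maximal cones containing $2b$ are $\langle2b,b\pm e_1,\dots,b\pm e_6\rangle$, and the stabiliser of $b$ in $\Gamma_M$ is $(\ZZ/2)^6\rtimes\mathfrak A_6$. These cones define the total space of $\mathcal O(-1,\dots,-1)$ over $(\PP^1)^6$. The reflection in $e_i$ exchanges the two homogeneous coordinates of the $i$-th factor. Passing to their sum and product, we see that the quotient by $(\ZZ/2)^6$ is again toric, with each $\PP^1$ replaced by $\PP(1,2)$. Its lattice is
$$
N=\ZZ v\oplus\ZZ\gamma_1\oplus\dots\oplus\ZZ\gamma_6,
$$
and each maximal cone is spanned by $v$ and, for every $i$, one of $\gamma_i$ and $v-2\gamma_i$. The alternating group $G=\mathfrak A_6$ permutes the $\gamma_i$. Put $A(v)=3$ and $A(\gamma_i)=1$. Then $A(v-2\gamma_i)=1$, so $\Div\omega_A=2D$. This star describes a neighbourhood of $D''$ together with the divisor of $\omega$.

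\begin{lemma}\label{lem-pos}
For both stars, $\zeta^{c(g)/2}P_{g,h}(\zeta)$ is a positive real number for every resonant pair. The second star has a resonant pair.
\end{lemma}

\begin{proof}
1) We begin with the second star. The group $N_g$ is freely generated by $v$ and the cycles of $g$. Suppose that $h$ permutes these cycles in orbits of lengths $d_1,\dots,d_{r-1}$. Then $\det(1-th\,|\,N^g)=(1-t)\prod(1-t^{d_i})$, and the pair is resonant if and only if $3$ divides every $d_i$. In this case $P_{g,h}(\zeta)=\prod(d_i/3)>0$, and the even number $c(g)=6-\sum d_i$ is divisible by $6$. The pair $g=1$, $h=(123)(456)$ is resonant.

\smallskip
2) For the first star, the kernel of $A$ is $K^\perp=E_6(-1)$. Let $(g,h)$ be resonant and put $c=c(g)$. We write $\Phi_m$ for the cyclotomic polynomials.

If $c=6$ then $P_{g,h}=1$ and $\zeta^{c/2}=1$.

If $c=0$ then $g=1$. The number $r-1$ is even because $\det h=1$, and $3(r-1)\le6$ by \eqref{eq-P}. For $r=3$ we get $P_{g,h}=1$. For $r=1$ we get $P_{g,h}(t)=\det(1-th\,|\,E_6)$. Since $h$ is trivial on $E_6^\vee/E_6$, the number $P_{g,h}(1)$ is divisible by $3$. So $P_{g,h}$ is divisible by $\Phi_3$ or by $\Phi_9$. The first is excluded by \eqref{eq-P}. Hence $P_{g,h}=\Phi_9$ and $P_{g,h}(\zeta)=3$.

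\smallskip
3) It remains to show that there is no resonant pair with $c=2$ or $c=4$. Let $V$ be the fixed space of $g$ in $E_6\otimes\RR$. The pointwise stabiliser of $V$ in $W(E_6)$ is a parabolic subgroup of rank $c$. Let $J$ be its root system and $Q$ its root lattice. The lattice $Q$ is primitive, and $M$ projects onto $E_6^\vee$, hence onto $Q^\vee$. So the torsion subgroup of $M_g$ is $Q/(1-g)Q^\vee$, of order
$$
\det(1-g\,|\,Q)\big/\,|Q^\vee/Q|.
$$
A component of type $A$ contributes $1$ to this quotient, because $g$ acts on it as a Coxeter element. The only other possibility is $J=D_4$. Then $g$ is a product of negative cycles and $\det(1-g\,|\,Q)$ is a power of $2$. Thus the kernel of $M_g\to M/Q$ is a $2$-group.

Let $k$ be the $3$-primary part of $h$. It is enough to find an element of $M/Q$ fixed by $k$ with $A$ prime to $3$. Indeed, its fibre in $M_g$ has cardinality a power of $2$, so it contains a point fixed by $k$. The sum of the translates of that point under the prime-to-$3$ part of $h$ lies in $(M_g)^h$ and has $A$ prime to $3$. This contradicts resonance. Recall that $M/Q$ embeds in $\RR v\oplus V$ and that $A(f)=1$ for a conic class $f$. There are three cases.

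\emph{Suppose that $k$ is trivial on $V$.} Then it fixes the class of $f$.

\emph{Suppose that $k$ fixes no non-zero vector of $V$.} Then $r=1$, so $\zeta$ is not an eigenvalue of $h$ on $V$. All eigenvalues on $V$ have order divisible by $3$, and $\dim V\le4$. The characteristic polynomial is therefore $\Phi_6$, $\Phi_6^2$ or $\Phi_{12}$, and some power $h^j$ acts as $-1$ on $V$. The class of $f+h^jf$ lies in $\RR v$ and has $A=2$.

\emph{Otherwise} $\dim V=4$, and $J$ is $2A_1$ or $A_2$. If $J=2A_1$ then $k$ fixes the roots of $J$. So it lies in $W(J^\perp)=W(A_3)$, where it is a $3$-cycle. If $J=A_2$ then $k$ is a product of rotations of the three components of $J+J^\perp=3A_2$. The rotation of $J$ is a power of $g$. One of the other two is trivial, since $k$ fixes a non-zero vector of $V$. For either $J$, then, $k$ acts on $M/Q$ as a Coxeter element of some subsystem $A_2$. All such subsystems of $E_6$ are conjugate, and the cyclic permutation of $e_1,e_2,e_3$ fixes $b-e_4$. So $k$ fixes the class of a conic.
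\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-no}]
We give $\overline X$ its orbifold structure without reflections. Near a boundary point the components of $\Div\omega$ are coordinate hyperplanes of a toric orbifold chart. They have different multiplicities, so the local group preserves each of them. They remain coordinate hyperplanes after dividing by the subgroup generated by reflections. Thus \eqref{eq-mckay} applies.

Put $W=\overline X\setminus(D'\cup D'')$. Only $a=1$ and $a=2$ occur over $W$, so
$$
E_W(\overline X,\omega)\in\ZZ[x,y,(\LL+1)^{-1}].
$$
By \eqref{eq-mckay}, the contribution of $D'$ or $D''$ depends only on that proper orbifold divisor, its normal bundle, and its intersection with the rest of $\Div\omega$, together with the multiplicities. By GAGA these data can be read off from an analytic neighbourhood. So we may compute the two contributions on the two stars. Lemmas \ref{lem-formula}, \ref{lem-pole} and \ref{lem-pos} give
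$$
\lim_{t\to\zeta}(1+t+t^2)\,t^7\bigl(E_{D'}(\overline X,\omega)+E_{D''}(\overline X,\omega)\bigr)>0.
$$
Hence $E_{\overline X}(\overline X,\omega)$ has a pole along $xy=\zeta^{-1}$.

Now let $Y$ be a projective model of $X$ with quotient singularities and $K_Y\equiv0$. The divisor of $\omega$ on $Y$ is effective and numerically trivial, so it is zero. By \eqref{eq-mckay}, $E_Y(Y,\omega)$ is a polynomial. This contradicts its birational invariance.
\end{proof}

\noindent{\bf Remark.} {\it Singular models.} The boundary of the Baily--Borel compactification of $X$ has codimension at least two, so $\omega$ generates its canonical sheaf. Since $\omega$ is regular on a resolution, the singularities are canonical. Thus quotient singularities cannot be replaced by canonical singularities in Theorem \ref{thm-no}.

\section{The simplest divisor and additive liftings}

Suppose that the branch divisor of a modular variety has several components. In the conclusion of \cite{G} they are compared by their Hirzebruch--Mumford volumes, or by the determinants of the lattices $v^\perp$. It is conjectured there that a strongly reflective form whose divisor is the smallest component is an additive lifting.

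Let $L=U\oplus M$ and let $F=\sum_{\lambda\in M^\vee}a(\lambda)e^{2\pi i(\lambda,Z)}$ be a modular form. An additive lifting has the following property.
\begin{quote}
$(*)$ There is an integer $N\ge1$ such that $a(\lambda)=a(\lambda')$ whenever $\lambda,\lambda'\in M^\vee$ are primitive vectors in the positive cone with $\lambda^2=\lambda'^2>0$ and $\lambda\equiv\lambda'\bmod NM^\vee$.
\end{quote}
This holds for Jacobi liftings with level and character, and for the theta liftings of \cite[Theorem 14.3]{B} attached to any lattice commensurable with $L$. Indeed, $a(\lambda)$ is a sum over the integers $d\ge1$ for which $\lambda/d$ lies in a fixed lattice. Each term depends only on $d$, the norm of $\lambda$ and a congruence class of $\lambda$, and for primitive $\lambda$ the integers $d$ are bounded.

\begin{theorem}\label{thm-lift}
Let $L=L(2D_4)$. The branch divisor of $\Orth^+(L)\backslash\cD(L)$ has two components. The simpler one is the divisor of a strongly reflective form of weight $12$ which does not satisfy $(*)$, and so is not an additive lifting.
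\end{theorem}

\begin{proof}
Let $x_1,x_2,x_3$ be the non-zero classes of $D_4^\vee/D_4$. The group $L^\vee/L$ is $2$-elementary and all norms in $L^\vee$ are integers. So the primitive reflective vectors are the $(-2)$-vectors of divisor $1$ and the $(-4)$-vectors of divisor $2$. The halves of the latter are the $(-1)$-vectors of $L^\vee$. They lie in the six classes $(x_i,0)$ and $(0,x_i)$, which $\Orth(2D_4)$ permutes transitively. By the Eichler criterion each of the two types forms one orbit.

Adjoining the class $(x_i,x_i)$ to $L$ gives a lattice $L_i\cong L(D_8)$. Let $F_i$ be the form $\Delta_{4,D_8}$ for $L_i$. The $(-1)$-vectors of $L_i^\vee$ are those in the classes $(x_i,0)$ and $(0,x_i)$. So $F=F_1F_2F_3$ has weight $12$, and its divisor is the whole $(-4)$-component with multiplicity one. By Koecher's principle $F$ is modular for $\Orth^+(L)$ with a character.

The $(-2)$-component is the divisor of a form of weight $60$ (see \cite[Theorem 4.3]{GN}). The weight of a form is proportional to the volume of its divisor \cite{Br}, so the $(-4)$-component has the smaller volume. It also has the smaller value of $|\det v^\perp|$, namely $16$ against $32$.

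We write Fourier indices as $(n,\ell,m)$, with norm $2nm-\ell^2$. The Fourier--Jacobi expansion of each $F_i$ starts at $m=1$ with a product of eight theta-series. So $a(n,\ell,m)=0$ for $m<3$. The part of $F$ with $n=m=3$ is, up to sign,
$$
\prod_\alpha\bigl(e^{\pi i(\alpha,z)}-e^{-\pi i(\alpha,z)}\bigr),
$$
where $\alpha$ runs over a positive system of vectors of norm $1$ in $(2D_4)^\vee$. For the standard positive system their half-sum is $\ell_0=\frac12(5,1,1,1;5,1,1,1)$. Hence $a(3,\ell_0,3)=\pm1$, and $(3,\ell_0,3)$ is a primitive vector of norm $4$.

For $x\in2D_4$ an Eichler transvection carries this vector to
$$
\lambda=(3,\ \ell_0+3x,\ m(x)),\qquad m(x)=3+(\ell_0,x)+\tfrac32x^2.
$$
The congruence $m(x)\equiv1$ has a non-singular solution modulo every prime $p$. For $p=2$ take $x=0$, and note that $(\ell_0,\,\cdot\,)$ takes the value $1$ on $2D_4$. For $p=3$ it is the linear congruence $(\ell_0,x)\equiv1$. For $p\ge5$ it reads $(x+\ell_0/3)^2\equiv2/9$, with a non-degenerate form in eight variables. By Hensel's lemma, for every $N$ there is an $x$ with $m(x)\equiv1\bmod N$.

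The vector $\lambda'=(3m(x),\ \ell_0+3x,\ 1)$ is then primitive, has the same norm as $\lambda$ and is congruent to $\lambda$ modulo $N$. But $a(\lambda)=\pm1$ and $a(\lambda')=0$.
\end{proof}

\noindent{\bf Conclusion.} Smooth Calabi--Yau models exist in the commensurability classes of the fourfold and the sevenfold of \cite{G}, and in dimension seven their existence depends on the group. We have not decided whether the particular fourfold and sixfold of \cite{G} have smooth Calabi--Yau models. Their groups contain no reflections or negatives of reflections. The canonical form therefore vanishes along an interior divisor, and the computation of \S 6 does not reduce to the cusp. We also do not know whether there are examples like those of Theorem \ref{thm-yes} in dimension $n\ge8$.

\end{document}
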